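\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Hi}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cN}{\mathcal N}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Cst}{\mathrm C^*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gl}{\mathsf l}
\newcommand{\gr}{\mathsf r}
\newcommand{\gd}{\mathsf g}
\newcommand{\gm}{\mathsf m}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\av}{av}
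\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[Quantum motion groups of arbitrary rank]{Quantum motion groups of arbitrary rank for complex deformation parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a compact simply connected semisimple Lie group and let $E=L\ltimes N$ be its contraction along a Levi subgroup~$L$. For every nonzero complex number~$q$ we construct a deformation $E_q$ as a braided $\Cst$-quantum group over a torus, with an invariant weight. For $q>0$ it is a unimodular locally compact quantum group in the sense of Kustermans and Vaes. For $0<|q|<1$ its comultiplication is a pointwise norm limit of rescaled comultiplications of~$K_q$. The groups $E$ include the Cartan motion groups of all compact Hermitian symmetric spaces. For $K=\mathrm{SU}(2)$ and $0<|q|<1$ we recover the braided $\mathrm E_q(2)$ groups of Rahaman and Roy and their contraction theorem.
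\end{abstract}
\maketitle

\section{Introduction}

The double cover $\mathrm E(2)$ of the motion group of the plane was deformed by Woronowicz~\cite{W91a,W91b} for $0<q<1$, and by Rahaman and Roy~\cite{RR} for complex $q$ with $0<|q|<1$. In both cases the $\Cst$-algebra is generated by a unitary~$v$ and a normal operator~$n$ with
\begin{equation}\label{eq:E2}
 vnv^*=qn,\qquad \mathrm{Sp}(n)=X_q:=\{z\in\C : |z|\in|q|^{\Z}\}\cup\{0\}.
\end{equation}
The main theorem of Rahaman and Roy~\cite[Theorem 5.9]{RR} says that
\begin{equation}\label{eq:E2comult}
 \Delta(v)=j_1(v)j_2(v),\qquad \Delta(n)=j_1(v)j_2(n)\dotplus j_1(n)j_2(v^*)
\end{equation}
defines a braided $\Cst$-quantum group over the circle. Here $j_1,j_2$ are the embeddings into the tensor product twisted by $q/\bar q$, and $\dotplus$ is the closure of the sum. Extending~\cite{W92}, they also obtain this object by contracting the braided $\mathrm{SU}_q(2)$ group of~\cite{KMRW}, see \cite[Theorem 6.6]{RR}.

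The classical contraction~\cite{IW} is available in every rank. Let $K$ be a compact, connected, simply connected semisimple Lie group with maximal torus~$T$, and let $\lambda\ne0$ be a dominant integral weight. Let $L\subset K$ be the stabiliser of~$\lambda$, and let $N\subset K_\C$ be the unipotent subgroup given by the roots $\beta$ with $(\lambda,\beta)>0$. Under conjugation by the real one-parameter subgroup of $K_\C$ defined by~$\lambda$, the Lie algebra of $K$ tends to that of
\[
 E=L\ltimes N\subset K_\C .
\]
For $K=\mathrm{SU}(2)$ this is $\mathrm E(2)$. For $K=\mathrm{SU}(D+1)$ and the first fundamental weight it is a $(D+1)$-fold cover of the group $\mathrm U(D)\ltimes\C^D$ of unitary motions. Whenever $K/L$ is a Hermitian symmetric space, $E$ is its Cartan motion group. In general $N$ is not abelian.

In this article we extend both theorems of Rahaman and Roy to every pair $(K,\lambda)$, and their existence theorem to every $q\in\C\setminus\{0\}$. The complete statement is Theorem~\ref{the:main}. Most of the work concerns real $0<q<1$. There we realise $\mathrm C(K_q)$ as a corner $pBp$ of a $\Cst$-algebra $B$ with an automorphism~$\tau$, and we prove that the norm limit
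\[
 \Delta_B(x)=\lim_{k\to\infty}(\tau^k\otimes\tau^k)\Delta_{K_q}\bigl(p\,\tau^{-k}(x)\,p\bigr)
\]
exists and defines a locally compact quantum group with an explicit Haar weight (Theorem~\ref{the:real}). Its polynomial functions form a Hopf $^*$-algebra of the same size as the classical one (Theorems \ref{the:poly} and~\ref{the:size}). The proofs use no special functions. They rest on norm estimates for the powers of a single matrix coefficient of~$K_q$. The phase of $q$ is inserted afterwards by a general construction of manageable braided multiplicative unitaries (Theorem~\ref{the:trans}). Applied to the classical group $E$, the same construction covers $|q|=1$, and $|q|>1$ follows by symmetry.

The closest earlier work is~\cite{W92,RR}. The elements $t$ and $\Omega$ below generalise elements that Woronowicz defined in~\cite{W92} by explicit $q$-series. The Haar weight of $\mathrm E_q(2)$ is due to Baaj~\cite{Ba}, and the dual of the braided $\mathrm E_q(2)$ was described by Rahaman~\cite{Ra}. De~Commer~\cite{DC12} showed that $\mathrm E_q(2)$ is a cocycle twist of $\mathrm{SU}_q(2)$ at the von Neumann algebra level. His theory~\cite{DC11} attaches an abstract quantum group to every action on a type~I factor. For quantum flag manifolds it should lead to the quantum groups of Theorem~\ref{the:real}, but we neither use nor prove this. Algebraic deformations of the groups $L\ltimes N$ appear in the work of De~Commer and Matassa~\cite{DCM}, see also~\cite{DCN}. We know of no earlier operator algebraic construction of them for simple $K$ of rank at least two. Theorem~\ref{the:trans} is an analytic version of Majid's transmutation~\cite{Ma}, in the form used by Habbestad and Neshveyev~\cite{HN} for compact quantum groups, and it is close in spirit to Rieffel deformation~\cite{Ka}. The Haar state of the braided $\mathrm{SU}_q(2)$ is studied in~\cite{KS}.

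Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:a} contains the estimates, Section~\ref{sec:real} the construction for $0<q<1$, and Section~\ref{sec:poly} the polynomial functions. Braided multiplicative unitaries are constructed in Section~\ref{sec:trans}, and the main theorem is proved in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Tensor products of $\Cst$-algebras are minimal, $\Mor(A,B)$ is the set of nondegenerate $^*$-homomorphisms $A\to\mathcal M(B)$, and $\Sigma$ is the flip. Weights on $\Cst$-algebras are lower semicontinuous. We write $\Gamma$ for the weight lattice of $K$, $\Gamma_0$ for the root lattice, $T_0=T/Z(K)$ for the torus dual to~$\Gamma_0$, and $\rho$ for half the sum of the positive roots. Short roots have squared length~$2$, so that $(\Gamma,\Gamma_0)\subset\Z$.

\subsection{Locally compact quantum groups}\label{sec:lcqg}
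Let $\Delta\in\Mor(B,B\otimes B)$ be coassociative. A densely defined weight $\varphi$ on $B$ is \emph{left invariant} if
\begin{equation}\label{eq:inv}
 \varphi\bigl((\omega\otimes\id)\Delta(x)\bigr)=\varphi(x)
\end{equation}
for all states $\omega$ and all $x\ge0$ with $\varphi(x)<\infty$. Right invariance is defined symmetrically. The weight is \emph{KMS} if it is invariant under a continuous one-parameter automorphism group $\sigma$ and $\varphi(x^*x)=\varphi(\sigma_{i/2}(x)\sigma_{i/2}(x)^*)$ on the domain of~$\sigma_{i/2}$.

Suppose that the left slices and the right slices of $\Delta(B)$ each span a dense subspace of~$B$, and that $B$ has a faithful KMS weight $\varphi$ which is left and right invariant. Then $(B,\Delta)$ is a \emph{unimodular locally compact quantum group} \cite[Definition 4.1]{KV}. On the GNS space $(\Hi,\Lambda)$ of $\varphi$ there is a unitary $W$ with
\begin{gather*}
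 W(\Lambda(x)\otimes\Lambda(y))=(\Lambda\otimes\Lambda)(\Delta(x)(1\otimes y)),\\
 \Delta(x)=W(x\otimes1)W^*,\qquad (\id\otimes\Delta)W=W_{12}W_{13},
\end{gather*}
and the slices $(\omega\otimes\id)W$ with normal $\omega$ are dense in~$B$. This unitary is \emph{manageable}, see \cite{W96} and \cite[Section 6]{KV}. That is, $W$ commutes with $Q\otimes Q$ for a strictly positive operator~$Q$, and there is a unitary $\widetilde W$ with
\begin{equation}\label{eq:manag}
 \langle\xi\otimes\eta\mid W\mid\xi'\otimes\eta'\rangle
 =\langle\overline{\xi'}\otimes Q\eta\mid\widetilde W\mid\overline\xi\otimes Q^{-1}\eta'\rangle
\end{equation}
whenever the right side is defined. Here $Q$ is a power of the operator that canonically implements the scaling group. Hopf $^*$-homomorphisms intertwine scaling groups, see \cite[Proposition 3.10]{MRW12}.

\subsection{Braided C*-quantum groups over a torus}
Let $R$ be a bicharacter on~$\Gamma_0$. A representation of $T_0$ on a Hilbert space $\Hi$ is a $\Gamma_0$-grading, which we treat as a $\Gamma_0$-valued operator~$\gd$. Subscripts denote legs. Put
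\[
 Z=R(\gd_1,\gd_2)^*,\qquad j_1(x)=x\otimes1,\qquad j_2(x)=Z(1\otimes x)Z^*.
\]
The braiding is $Z\Sigma$, and $j_2(x)=R(\gd,\gamma)^*\otimes x$ if $x$ has degree~$\gamma$. A unitary $\F$ on $\Hi\otimes\Hi$ is a \emph{braided multiplicative unitary} if it commutes with $\gd_1+\gd_2$ and
\begin{equation}\label{eq:pent}
 \F_{23}\F_{12}\F_{23}^*=\F_{12}Z_{23}\F_{13}Z_{23}^*.
\end{equation}
It is \emph{manageable} if it commutes with $Q\otimes Q$ for a strictly positive $Q$ commuting with~$\gd$, and \eqref{eq:manag} holds with $Z^*\F$ in place of $W$ and some unitary in place of~$\widetilde W$. These are \cite[Definitions 3.1 and 3.4]{RR} for a torus.

\begin{theorem}[{\cite{Ro}, \cite[Theorem 3.6]{RR}}]\label{the:Roy}
Let $\F$ be a manageable braided multiplicative unitary. The closed span $C$ of its slices $(\omega\otimes\id)\F$ is a $T_0$-$\Cst$-algebra. Let $C\boxtimes_RC$ be the closed span of $j_1(C)j_2(C)$. Then $x\mapsto\F(x\otimes1)\F^*$ is an equivariant coassociative element of $\Mor(C,C\boxtimes_RC)$ that satisfies the cancellation conditions.
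\end{theorem}

This pair is called the \emph{braided $\Cst$-quantum group generated by}~$\F$.

\subsection{The compact quantum groups $K_q$}
Let $0<q<1$. We use the conventions of \cite[Chapter 2]{NT} for $U_q\mathfrak g$, so $\hat\Delta(E_i)=E_i\otimes1+K_i\otimes E_i$ and $E_i^*=F_iK_i$. Modules are finite dimensional, unitary and admissible, and $V_\mu$ is the irreducible module of highest weight~$\mu$. The coefficients $u_{\xi\eta}=\langle\xi\mid\cdot\mid\eta\rangle$ span a Hopf $^*$-algebra $\cO$ with antipode $S$, and $u_{\xi\eta}u_{\xi'\eta'}=u_{\xi\otimes\xi',\eta\otimes\eta'}$. Its enveloping $\Cst$-algebra is $A=\mathrm C(K_q)$, with comultiplication~$\Delta_A$. There are quantum subgroups $T\subset L_q\subset K_q$. We need the following standard facts \cite{Jo,KoS,NT}, where $\xi,\eta$ are weight vectors.
\begin{enumerate}[label=\textup{(K\arabic*)}]
\item\label{K1} $\cO$ has no zero divisors, and $\norm{u_{\xi\eta}}\le q^{(\rho,\wt\xi-\wt\eta)}\norm\xi\norm\eta$. The inequality comes from the unitarity of the conjugate representation.
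\item\label{K2} The universal R-matrix gives module isomorphisms $\Sigma\mathcal R$ and satisfies $\mathcal R^*=\mathcal R_{21}$. The vector $\mathcal R(\xi\otimes\eta)-q^{(\wt\xi,\wt\eta)}\xi\otimes\eta$ is a sum of tensors of weights $(\wt\xi-\beta,\wt\eta+\beta)$ with $\beta>0$.
\item\label{K3} The Haar state $h$ is faithful on $A$ and KMS. Each $u_{\xi\eta}$ is an eigenvector of its modular group, and $h(xu_{\xi\eta})=q^{2(\rho,\wt\xi+\wt\eta)}h(u_{\xi\eta}x)$ for $x\in A$.
\item\label{K4} The irreducible representations $\pi_{w,z}$ of $A$ are indexed by $w$ in the Weyl group and $z\in T$. If $\xi,\eta\in V_\lambda$ are nonzero of weights $\lambda$ and $w^{-1}\lambda$, then $\pi_{w,z}(u_{\xi\eta})\ne0$. If $w\lambda=\lambda$, then $\pi_{w,z}$ factors through $\mathrm C(L_q)$.
\end{enumerate}

\section{Powers of the highest weight coefficient}\label{sec:a}

In Sections \ref{sec:a}--\ref{sec:poly} we assume $0<q<1$. Choose an orthonormal basis $e_0,\dots,e_D$ of $V_\lambda$, where $e_i$ has weight $\lambda-\beta_i$ and $\beta_0=0$. Put
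\[
 b_i=u_{e_0e_i},\qquad c_i=u_{e_ie_0},\qquad a=b_0=c_0,\qquad d_i=(\lambda,\beta_i).
\]
Since $\norm{\lambda-\beta_i}\le\norm\lambda$, the integer $d_i$ is positive for $i\ge1$. We have
\begin{equation}\label{eq:unitary}
 \sum_ib_ib_i^*=1=\sum_ic_i^*c_i,\qquad \Delta_A(a)=\sum_ib_i\otimes c_i.
\end{equation}

Let $\cO[j]$ be the span of the $u_{\xi\eta}$ with $(\lambda,\wt\xi-\wt\eta)=j$. This is a $\Z$-grading of~$\cO$. For $d\ge0$ let $I_d$ be the sum of all products $\cO[j_1]\cdots\cO[j_m]$ with $\sum|j_i|\ge d$. These are $^*$-ideals with $I_0=\cO$ and
\begin{equation}\label{eq:filt}
 I_dI_{d'}\subset I_{d+d'},\qquad S(I_d)=I_d,\qquad \Delta_A(I_d)\subset\sum_{\nu=0}^dI_\nu\otimes I_{d-\nu}.
\end{equation}

\begin{lemma}\label{lem:rel}
We have $b_ic_j=q^{d_j-d_i}c_jb_i$. In particular, $ab_i=q^{d_i}b_ia$ and $ac_i=q^{d_i}c_ia$. If $\xi,\eta$ are weight vectors in a module $V$ and $j=(\lambda,\wt\xi-\wt\eta)$, then
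\begin{align}
 au_{\xi\eta}&=q^{-j}u_{\xi\eta}a+\sum_{i\ge1}u_{\xi\eta_i}b_i,\label{eq:I}\\
 au_{\xi\eta}&=q^{j}u_{\xi\eta}a+\sum_{i\ge1}u_{\xi_i\eta}c_i,\label{eq:II}
\end{align}
for some vectors $\xi_i,\eta_i\in V$, possibly zero, of weights $\wt\xi+\beta_i$ and $\wt\eta+\beta_i$.
\end{lemma}
\begin{proof}
By \ref{K2}, $C_+=\Sigma\mathcal R$ and $C_-=\mathcal R^{-1}\Sigma$ are module maps with $C_+^*C_-=1$. Hence $u_{\theta\theta'}=u_{C_\mp\theta,C_\pm\theta'}$. Moreover,
\[
 C_-(e_0\otimes\xi)=q^{-(\lambda,\wt\xi)}\xi\otimes e_0,\qquad C_+(\xi\otimes e_0)=q^{(\lambda,\wt\xi)}e_0\otimes\xi,
\]
and $C_+(e_0\otimes\xi)=q^{(\lambda,\wt\xi)}\xi\otimes e_0+\sum_{i\ge1}\xi_i'\otimes e_i$ with $\wt\xi_i'=\wt\xi+\beta_i$. Apply this to $b_ic_j=u_{e_0\otimes e_j,e_i\otimes e_0}$ and, with both signs, to $au_{\xi\eta}=u_{e_0\otimes\xi,e_0\otimes\eta}$.
\end{proof}

Let $\cY_d=\{y\in I_d : ay=q^dya\}$. Then $\cY_d\cY_{d'}\subset\cY_{d+d'}$ and $b_i,c_i\in\cY_{d_i}$.

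\begin{lemma}\label{lem:eigen}
For every $x\in I_d$ there are $m\ge0$ and finitely many $y_\nu\in\cY_\nu$, $\nu\ge d$, such that
\begin{equation}\label{eq:eigen}
 xa^m=\sum_\nu y_\nu,\qquad a^kx=\sum_\nu q^{\nu k}y_\nu a^{k-m}\quad\text{for all }k\ge m.
\end{equation}
In particular, $\norm{a^kx}=O(q^{dk})$.
\end{lemma}
\begin{proof}
The second identity follows from the first after multiplying by $a^k$ on the left and cancelling $a^m$ on the right. Call $x$ \emph{$d$-good} if $xa^m\in\sum_{\nu\ge d}\cY_\nu$ for some $m$, and hence for all large~$m$. If $x'a^{m'}=\sum y'_\nu$, then $xx'a^{m+m'}=\sum q^{-\nu m}xa^my_\nu'$. So the product of a $d$-good and a $d'$-good element is $(d+d')$-good. It therefore suffices to prove that a coefficient $x=u_{\xi\eta}\in\cO[\pm d]$ of a fixed irreducible module $V$ is $d$-good.

Only finitely many $d$ occur for $V$, and we use downward induction. Apply \eqref{eq:II} if $x\in\cO[d]$ and \eqref{eq:I} if $x\in\cO[-d]$. The other coefficients of $V$ in these formulas lie in $\cO[\pm(d+d_i)]$. By induction, $(ax-q^dxa)a^m=\sum_{\nu>d}y_\nu$ for some $m$ and $y_\nu\in\cY_\nu$. Then
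\[
 y=xa^{m+1}-\sum_{\nu>d}(q^\nu-q^d)^{-1}y_\nu
\]
lies in $I_d$ and satisfies $ay=q^dya$. Hence $x$ is $d$-good.
\end{proof}

For a word $w=(i_1,\dots,i_k)$ in the letters $0,\dots,D$ put $b_w=b_{i_1}\cdots b_{i_k}$, $c_w=c_{i_1}\cdots c_{i_k}$ and $d(w)=\sum d_{i_l}$. Its \emph{height} is $\sum(\rho,\beta_{i_l})$. This integer is at least the number of nonzero letters. Summing over the words of length $k$ and height~$r$, we define
\[
 G_{k,r}=\sum_wb_w\otimes c_w,\qquad H_{k,r}(y)=\sum_wb_wyb_w^*\quad(y\in A,\ 0\le y\le1).
\]
By \eqref{eq:unitary}, $\sum_rG_{k,r}=\Delta_A(a)^k$ and $\sum_rH_{k,r}(1)=1$.

\begin{lemma}\label{lem:words}
Let $M$ be the number of positive roots.
\begin{enumerate}
\item $\norm{G_{k,r}}\le(r+1)^Mq^r$ and $\norm{H_{k,r}(y)}\le(r+1)^Mq^{2r}$.
\item With $j$ running over $0,\dots,\min(k,r)$, we have $G_{k,r}=\sum_jY_{k,r,j}(a\otimes a)^{k-j}$, where $\norm{Y_{k,r,j}}\le D^j(1-q^2)^{-j}$, and
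\[
 H_{k,r}(y)\le\sum_j(1-q^2)^{-j}\sum_{w\in\{1,\dots,D\}^j}b_wa^{k-j}ya^{*(k-j)}b_w^*.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $e=e_0^{\otimes k}$. Then $G_{k,r}=\sum u_{e\eta}\otimes u_{\eta e}$ and $H_{k,r}(y)=\sum u_{e\eta}yu_{e\eta}^*$. Here $\eta$ runs over any orthonormal basis of the sum of the weight spaces of $V_\lambda^{\otimes k}$ with weights $k\lambda-\beta$, $(\rho,\beta)=r$. Only the submodule $V_{k\lambda}$ generated by $e$ contributes. By the Poincar\'e--Birkhoff--Witt theorem it contributes at most $(r+1)^M$ weight vectors. For each of them $\norm{u_{\eta e}}\le1$, and $\norm{u_{e\eta}}\le q^r$ by~\ref{K1}.

(2) Let $w'$ be the subword formed by the $j$ nonzero letters of~$w$, and let $k_1,\dots,k_j$ be the lengths of the runs of zeros in front of them. Lemma~\ref{lem:rel} gives $b_w=q^\epsilon b_{w'}a^{k-j}$ and $c_w=q^\epsilon c_{w'}a^{k-j}$ with $\epsilon\ge k_1+\dots+k_j$. For fixed $w'$, the sum of the numbers $q^{2\epsilon}$ is thus at most $(1-q^2)^{-j}$.
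\end{proof}

\begin{proposition}\label{prop:t}
The elements $t_k=a^ka^{*k}$ decrease to an invertible element $t\in A$. Moreover, $\norm{t_k-t}=O(q^{2k})$ and $ata^*=t$.
\end{proposition}
\begin{proof}
We have $0\le t_k-t_{k+1}=\sum_{i\ge1}q^{2d_ik}b_it_kb_i^*\le q^{2k}$. This proves everything except invertibility. Suppose that $t$ is not invertible. Then some state vanishes on $t$, so $t\xi=0$ for a unit vector $\xi$ in some representation of~$A$.

Let $\eta$ be any vector in $\ker t$, so that $a^{*k}\eta\to0$. Then
\[
 t_kb_i^*\eta=(q^{-d_ik}a^kb_i^*)\,a^{*k}\eta\longrightarrow0,
\]
because the first factor is bounded by Lemma~\ref{lem:eigen}. So $\ker t$ is invariant under all~$b_i^*$. Lemma~\ref{lem:words}(2) now gives $\langle\xi\mid H_{k,r}(1)\xi\rangle\to0$ as $k\to\infty$, for each~$r$. By Lemma~\ref{lem:words}(1) and dominated convergence, the sum over $r$ also tends to~$0$. But this sum equals~$1$.
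\end{proof}

We may therefore define
\[
 s=t^{-1/2}at^{1/2},\qquad s_k=t_k^{-1/2}a^k,\qquad P_k=s_k^*s_k.
\]
The first formula is the classical way, going back to Sz.-Nagy, of making an operator similar to an isometry. We have $ss^*=s_ks_k^*=1$ and $a^kP_k=a^k$, so the $P_k$ are decreasing projections with $P_0=1$. By Lemma~\ref{lem:eigen},
\begin{equation}\label{eq:Pk}
 \norm{P_kx}+\norm{xP_k}=O(q^{dk})\qquad\text{for }x\in I_d.
\end{equation}

The set $\mathcal I=\{y\in A : \norm{a^ky}=O(q^k)\}$ is a right ideal with $a\mathcal I\subset\mathcal I$, and it contains $b_1,\dots,b_D$. It contains $(1-t)^{1/2}$ because $a^k(1-t)a^{*k}=t_k-t$. Since $s^k=t^{-1/2}a^kt^{1/2}$, we obtain
\begin{equation}\label{eq:s}
 1-t^{\pm1/2}\in\mathcal I,\qquad s-a\in\mathcal I,\qquad\norm{s^k-s_k}\to0.
\end{equation}
The last estimate that we need is a converse to~\eqref{eq:Pk}.

\begin{lemma}\label{lem:proper}
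For all $i\ge0$ and $\ell\ge1$,
\[
 1-P_i\le(1-q^2)^{-\ell}\sum_{w\in\{1,\dots,D\}^\ell}q^{-2i\,d(w)}c_w^*c_w.
\]
\end{lemma}
\begin{proof}
The sum of $c_w^*c_w$ over all words of length $i+\ell-1$ is~$1$. Let $X$ be the sum over those with at least $\ell$ nonzero letters. Every other word has at least $i$ zeros, so $c_w\in\cO a^i$ and $c_w(1-P_i)=0$. Thus $X(1-P_i)=1-P_i$. As $X\ge0$, this gives $X\ge1-P_i$.

In each word of $X$, locate the $\ell$th nonzero letter from the right, and sum over the letters to its left using~\eqref{eq:unitary}. This shows that $X=\sum y^*y$, where $y$ runs over the products
\[
 c_{m_\ell}a^{j_\ell}\cdots c_{m_1}a^{j_1}=q^{-\sum_ld_{m_l}J_l}\,a^{J_\ell}c_{m_\ell}\cdots c_{m_1}
\]
with $m_l\ge1$ and $J_l:=j_1+\dots+j_l<i$ for all $l$. It remains to use $\norm a\le1$ and $\sum_{0\le J<i}q^{-2dJ}\le q^{-2di}(1-q^2)^{-1}$ for $d\ge1$.
\end{proof}

\section{The quantum groups $E_q$ for real deformation parameters}\label{sec:real}

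\subsection{The underlying $\Cst$-algebra}
The map $x\mapsto s^*xs$ is an isomorphism from $A$ onto the corner $s^*sAs^*s$. Let $B$ be the inductive limit of $A\to A\to\cdots$ along this map, with embeddings $\iota_k\colon A\to B$ satisfying $\iota_k(x)=\iota_{k+1}(s^*xs)$. The projections $p_k=\iota_k(1)$ form an increasing approximate unit, and $B_k:=\iota_k(A)=p_kBp_k$. We identify $A$ with $B_0$ and put $p=p_0$ and $B_\infty=\bigcup_kB_k$.

For $j>k$ we have $\iota_j(s)\iota_k(x)=\iota_{k+1}(xs)$ and $\iota_j(s^*)\iota_k(x)=\iota_k(s^*x)$. Hence $\iota_j(s)$ converges strictly to a multiplier $v$ of $B$. The same formulas show that $v$ is unitary and that, with $\tau=\Ad v$,
\[
 pv^k=s^k,\qquad\iota_k(x)=\tau^k(x),\qquad\tau^{-k}(x)=s^{*k}xs^k\qquad(x\in A,\ k\ge0).
\]
Consequently, \eqref{eq:s} gives the norm limits
\begin{equation}\label{eq:rk}
 r_k:=s_kv^{-k}\to p,\qquad\tau^k(P_{k-j})\to p_j\qquad(k\to\infty).
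\end{equation}

\subsection{Construction of the comultiplication map}
Write $\mathbf v=v\otimes v$, $\mathbf s=s\otimes s$ and $\mathbf p=p\otimes p$. The limit in the next lemma is a wave operator, and we prove its existence by Cook's method.

\begin{lemma}\label{lem:Omega}
The elements $\Omega_k=\Delta_A(s)^k\mathbf v^{-k}$ converge in norm to some $\Omega\in B\otimes B$. It satisfies
\[
 \Omega\Omega^*=\mathbf p,\qquad\Delta_A(s)\Omega=\Omega\mathbf v,\qquad\lim_{k\to\infty}\norm{\Omega\mathbf s^{*k}-\mathbf s^{*k}}=0.
\]
\end{lemma}
\begin{proof}
Consider the right ideal $\mathcal J=\{Y\in A\otimes A : \sum_k\norm{\Delta_A(a)^kY}<\infty\}$, and let $y\in\mathcal I$. Clearly $\Delta_A(y)\in\mathcal J$. By Lemma~\ref{lem:words} there are constants $C,C'>1$ such that, for all $0<\theta<1$,
\[
 \norm{G_{k,r}(y\otimes1)}\le C'\min\{C^rq^k,(r+1)^Mq^r\}\le C'q^{\theta k}(r+1)^M(C^\theta q^{1-\theta})^r.
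\]
For small $\theta$ this is summable over $k$ and $r$. So $y\otimes1\in\mathcal J$, and likewise $1\otimes y\in\mathcal J$. By \eqref{eq:s} it follows that
\begin{equation}\label{eq:defect}
 \Delta_A(s)-\mathbf s=\Delta_A(s-a)+\sum_{i\ge1}b_i\otimes c_i+(a-s)\otimes a+s\otimes(a-s)
\end{equation}
lies in $\mathcal J$. Also $s^k=t^{-1/2}a^k+O(q^k)$ by \eqref{eq:s}. Hence the norms of
\[
 \Omega_{k+1}-\Omega_k=\Delta_A(s)^k(\Delta_A(s)-\mathbf s)\mathbf v^{-k-1}
\]
are summable, and $\Omega$ exists. The first two identities are the limits of $\Omega_k\Omega_k^*=\mathbf p$ and $\Delta_A(s)\Omega_k=\Omega_{k+1}\mathbf v$.

Let $J$ be the closure of $I_1$ in $A$. This ideal contains all $t_k-t_{k+1}$, hence $1-t$ and $s-a$. By \eqref{eq:filt} and \eqref{eq:defect}, $\Delta_A(s)-\mathbf s$ lies in $J\otimes A+A\otimes J$. By \eqref{eq:Pk} and \eqref{eq:s}, $ys^{*k}\to0$ for $y\in J$. Therefore $\Delta_A(s)\mathbf s^{*(k+1)}-\mathbf s^{*k}\to0$. Iterating, we get for every fixed $j$
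\[
 \Omega_j\mathbf s^{*k}-\mathbf s^{*k}=\Delta_A(s)^j\mathbf s^{*(j+k)}-\mathbf s^{*k}\to0\qquad(k\to\infty).
\]
Since $\Omega_j\to\Omega$ in norm, the last assertion follows.
\end{proof}

Define completely positive contractions $\Delta_k\colon B\to B_k\otimes B_k$ by
\[
 \Delta_k(x)=(\tau^k\otimes\tau^k)\Delta_A\bigl(p\,\tau^{-k}(x)\,p\bigr).
\]
On $B_k$ this is the comultiplication $\Delta_A$, transported by $\iota_k$.

\begin{proposition}\label{prop:comult}
The norm limit $\Delta_B(x)=\lim_k\Delta_k(x)\in B\otimes B$ exists for all $x\in B$. The map $\Delta_B$ is a coassociative element of $\Mor(B,B\otimes B)$, and $\Delta_B\tau=(\tau\otimes\tau)\Delta_B$.
\end{proposition}
\begin{proof}
For $x\in A$ we have $\Delta_k(x)=\Omega_k^*\Delta_A(x)\Omega_k\to\Omega^*\Delta_A(x)\Omega$. Since $\Delta_{k+1}\tau=(\tau\otimes\tau)\Delta_k$, the limit exists on $B_\infty$, hence on $B$, and it intertwines $\tau$ with $\tau\otimes\tau$. It is a $^*$-homomorphism because $\Delta_k$ is one on~$B_k$. The contractions $\Delta_k\otimes\id$ and $\id\otimes\Delta_k$ converge pointwise on $B\otimes B$. So the identity $(\Delta_k\otimes\id)\Delta_k=(\id\otimes\Delta_k)\Delta_k$ passes to the limit.

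By Lemma~\ref{lem:Omega}, $\mathbf p\Delta_B(p_k)\mathbf p=\mathbf s^k\Omega^*\Omega\mathbf s^{*k}\to\mathbf p$. As $\Delta_B(p_k)$ is a projection, this means that $\Delta_B(p_k)\mathbf p\to\mathbf p$. Applying $\tau^j\otimes\tau^j$ gives the same statement for $p_j\otimes p_j$. Hence $\Delta_B$ is nondegenerate.
\end{proof}

\begin{remark}\label{rem:sub}
The restriction map $\pi\colon A\to\mathrm C(L_q)$ vanishes on $I_1$. By \eqref{eq:unitary} and Lemma~\ref{lem:rel}, $\pi(s)=\pi(a)$ is a central unitary. So $\pi$ extends to $B$ by $\pi\iota_k=\pi$, and the limit formula shows that the extension is a Hopf $^*$-homomorphism. In particular, each $z\in T$ gives a character $\varepsilon_z$ of~$B$. The left and right translations of $A$ by $z$ fix $t$ and multiply $s$ by $z^\lambda$. By the limit formula again, the translations $(\varepsilon_z\otimes\id)\Delta_B$ and $(\id\otimes\varepsilon_z)\Delta_B$ extend those of $A$, commute with $\tau$, and multiply $v$ by~$z^\lambda$. For $z=1$ we see that $\varepsilon_1$ is a counit.
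\end{remark}

\subsection{The Haar weight}
Let $\kappa=q^{4(\rho,\lambda)}<1$. By \ref{K3}, the elements $t_k$, $t$ and $P_k$ lie in the centraliser of $h$, and
\[
 h(s^*xs)=\kappa h(x),\qquad h(s_k^*xs_k)=\kappa^kh(x)\qquad(x\in A).
\]
Thus $\varphi(\iota_k(x))=\kappa^{-k}h(x)$ defines a positive functional on $B_\infty$. The modular group $\sigma$ of $h$ multiplies $s$ by scalars of modulus one, so it extends to $B$ and fixes every~$p_k$. Hence $\varphi(p_kxp_k)$ increases with $k$ for $x\in B_+$, and
\begin{equation}\label{eq:Haar}
 \varphi(x)=\sup_k\varphi(p_kxp_k)=\sup_k\kappa^{-k}h\bigl(p\,\tau^{-k}(x)\,p\bigr)
\end{equation}
is a faithful, densely defined weight with $\varphi\tau=\kappa^{-1}\varphi$. For $x\in B$ we have $\varphi(x^*x)=\sup_k\varphi((p_kxp_k)^*(p_kxp_k))$. So the KMS property passes from the corners $B_k$ to~$B$.

\begin{proposition}\label{prop:Haar}
The weight $\varphi$ is left and right invariant.
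\end{proposition}
\begin{proof}
The point is that no mass escapes to infinity in the limit. Fix $\ell$ with $q^{2\ell}<\kappa$. For $c\in I_d$, the identity $1\otimes c=\sum(S(c_{(1)})\otimes1)\Delta_A(c_{(2)})$ together with \eqref{eq:filt} and \eqref{eq:Pk} gives
\[
 \norm{(P_k\otimes c)\Delta_A(P_k)}\le\sum\norm{P_kS(c_{(1)})}\,\norm{c_{(2)}P_k}=O(q^{dk}).
\]
Apply this to the finitely many $c_w\in I_{d(w)}$ in Lemma~\ref{lem:proper}, with $i=k-j$. Since $d(w)\ge\ell$, there is a constant $C$ with
\begin{equation}\label{eq:tight}
 \norm{(P_k\otimes(1-P_{k-j}))\Delta_A(P_k)}^2\le Cq^{2\ell j}\qquad\text{for all }0\le j\le k.
\end{equation}

First let $x\in A$ with $0\le x\le p$, and let $\omega$ be a state of $B$ with $\omega(p)=1$. Put
\[
 y=(\omega\otimes\id)\Delta_B(x),\qquad y_k=\bigl(\omega(s_k\cdot s_k^*)\otimes\id\bigr)\Delta_A(s_k^*xs_k)\in A.
\]
The invariance of $h$ gives $h(y_k)=\kappa^kh(x)$. By \eqref{eq:rk},
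\[
 \tau^k(y_k)=\bigl(\omega(r_k\cdot r_k^*)\otimes\id\bigr)\Delta_k(r_k^*xr_k)\to y.
\]
Hence, for fixed $l$,
\[
 \varphi(p_lyp_l)=\lim_k\kappa^{-l}h(s_{k-l}y_ks_{k-l}^*)=\lim_k\kappa^{-k}h(P_{k-l}y_kP_{k-l}).
\]
The projections $f_j=P_{k-j-1}-P_{k-j}$ with $l\le j<k$ lie in the centraliser of $h$ and add up to $1-P_{k-l}$. They satisfy $h(f_j)\le\kappa^{k-j-1}$, and $\norm{f_jy_kf_j}\le Cq^{2\ell j}$ by~\eqref{eq:tight}. Therefore
\[
 0\le h(x)-\kappa^{-k}h(P_{k-l}y_kP_{k-l})=\kappa^{-k}\sum_jh(f_jy_kf_j)\le C\sum_{j\ge l}\kappa^{-j-1}q^{2\ell j}.
\]
Letting $k\to\infty$ and then $l\to\infty$ gives $\varphi(y)=\varphi(x)$. Applying powers of $\tau$, we obtain \eqref{eq:inv} whenever $x\in B_\infty$ is positive and $\omega(p_i)=1$ for some~$i$.

Such states are norm dense among all states. For positive $x\in B_\infty$, the elements $z_l=(\id\otimes\varphi(p_l\cdot p_l))\Delta_B(x)$ therefore satisfy $\norm{z_l}\le\varphi(x)$. The left side of \eqref{eq:inv} is $\sup_l\omega(z_l)$, so it is norm continuous in $\omega$. Thus \eqref{eq:inv} holds for all states and all positive $x\in B_\infty$.

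Now fix a state $\omega$ and let $\psi(x)$ denote the left side of \eqref{eq:inv}. This weight agrees with $\varphi$ on $B_\infty$, so $\psi\le\varphi$ by lower semicontinuity. If $\varphi(x)<\infty$, then
\[
 \psi((1-p_k)x(1-p_k))\le\varphi((1-p_k)x(1-p_k))=\varphi(x)-\varphi(p_kxp_k)\to0.
\]
The triangle inequality for the seminorm $z\mapsto\psi(z^*z)^{1/2}$ yields $\psi(x)=\lim\psi(p_kxp_k)=\varphi(x)$.

Right invariance follows by exchanging the two legs throughout. The starting identity is then $c\otimes1=\sum(1\otimes S^{-1}(c_{(2)}))\Delta_A(c_{(1)})$.
\end{proof}

The slices of $\Delta_B(B)$ lie in $B$ because $\Delta_B(B)\subset B\otimes B$, and they exhaust $B$ because of the counit. The algebra $B$ has no unit since $\varphi(p_k)=\kappa^{-k}\to\infty$. We have proved the following theorem.

\begin{theorem}\label{the:real}
For $0<q<1$, the pair $E_q=(B,\Delta_B)$ is a noncompact unimodular locally compact quantum group with Haar weight~\eqref{eq:Haar}. It has a bounded counit, and there is a surjective Hopf $^*$-homomorphism $B\to\mathrm C(L_q)$.
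\end{theorem}

\section{Polynomial functions on $E_q$}\label{sec:poly}

We now explain in what sense $E_q$ deforms $L\ltimes N$. By \eqref{eq:filt},
\[
 \cP=\bigoplus_{d\ge0}\cP_d,\qquad\cP_d=I_d/I_{d+1},
\]
is a graded Hopf $^*$-algebra, the algebraic contraction of~$\cO$. We write $[x]\in\cP_d$ for the class of $x\in I_d$. The element $[a]\in\cP_0$ is a group-like unitary, and \eqref{eq:eigen} gives $[x]=[y_d][a]^{-m}$. Hence $\Ad[a]$ acts on $\cP_d$ as multiplication by~$q^d$.

\begin{theorem}\label{the:poly}
The $^*$-algebra $\cP$ embeds into the algebra of multipliers of the $^*$-algebra $B_\infty$ in such a way that $[a]=v$ and the following hold.
\begin{enumerate}
\item For $x\in I_d$ we have $p_j[x]=\lim_kq^{-dk}\tau^k(P_{k-j}x)$ in norm.
\item For $f\in\cP$ and $z,z',z''\in B_\infty$,
\[
 (z'\otimes z'')\Delta_B(fz)=\sum(z'f_{(1)}\otimes z''f_{(2)})\Delta_B(z).
\]
\item The set $p\cP$ generates the $\Cst$-algebra $B$.
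\end{enumerate}
\end{theorem}
\begin{proof}
Let $x\in I_d$. By \eqref{eq:eigen}, $P_kx=s_k^*t_k^{-1/2}\bigl(\sum_\nu q^{\nu k}y_\nu\bigr)t_{k-m}^{1/2}s_{k-m}$. Together with \eqref{eq:rk} this gives
\begin{equation}\label{eq:px}
 P_kx=P_kxP_{k-m},\qquad\lim_kq^{-dk}\tau^k(P_kx)=t^{-1/2}y_dt^{1/2}v^{-m}.
\end{equation}
The limit in (1) is the image of this limit under $q^{-dj}\tau^j$.

Call a norm convergent sequence $z_k\in B_k$ \emph{admissible} if, for some $j$ and all large $k$, it satisfies $z_k=\tau^k(P_{k-j})z_k\tau^k(P_{k-j})$. Admissible sequences form a $^*$-algebra, and by \eqref{eq:rk} their limits are exactly the elements of~$B_\infty$. Put $x_k=q^{-dk}\tau^k(x)$. By \eqref{eq:px} for $x$ and $x^*$, the sequences $z_kx_k$ and $x_kz_k$ are again admissible, and their limits depend only on $z=\lim z_k$. These limits vanish for $x\in I_{d+1}$ by~\eqref{eq:Pk}. We denote them by $z[x]$ and $[x]z$. This defines a $^*$-homomorphism from $\cP$ to the multipliers of $B_\infty$ that satisfies~(1). Taking $m=0$ in \eqref{eq:px}, we get
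\begin{equation}\label{eq:py}
 p[y]=t^{-1/2}yt^{1/2}\qquad\text{for }y\in\cY_d.
\end{equation}
In particular, $p_j[a]=\tau^j(s)=p_jv$, so $[a]$ acts as~$v$. The kernel of the homomorphism is invariant under $\Ad[a]$, hence graded. If $[x]$ lies in the kernel, then $y_d=0$ by \eqref{eq:px}, and so $[x]=0$.

To prove (2) for $f=[x]$, write $\Delta_A(x)=\sum x'\otimes x''$ with $x'\in I_\nu$ and $x''\in I_{d-\nu}$, where $\nu$ depends on the term. For admissible sequences we have
\[
 (z_k'\otimes z_k'')\Delta_k(x_kz_k)=\sum(z_k'x_k'\otimes z_k''x_k'')\Delta_k(z_k),
\]
and we let $k\to\infty$.

Let $B'$ be the $\Cst$-algebra generated by $p\cP$. By \eqref{eq:py} it contains
\[
 \sum_{w\in\{0,\dots,D\}^k}(p[b_w])(p[b_w])^*=t^{-1/2}\Bigl(1-\sum_rH_{k,r}(1-t)\Bigr)t^{-1/2},
\]
where units and inverses are taken in $A$. We have $a^k(1-t)a^{*k}\to0$. By Lemma~\ref{lem:words} and dominated convergence, the right side therefore tends to $t^{-1}$. Hence $B'$ contains $t^{\pm1/2}$, and then every $\cY_d$ by~\eqref{eq:py}. For $x\in\cO$ and large $m$ we get $x=(xa^m)a^{*m}t_m^{-1}\in B'$. So $A\subset B'$, and finally $B_k=(pv^{-k})^*A(pv^{-k})\subset B'$.
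\end{proof}

The polynomial functions on $E$ are spanned by products of three factors: an antiholomorphic polynomial on $N$, a polynomial on $L$, and an element of the algebra $\C[N]$ of holomorphic polynomials. The same holds for $\cP$, by a form of the quantum Gauss decomposition. Let $\cN\subset\cP$ be the algebra generated by the elements $v^{-1}[b_i]$, $0\le i\le D$.

\begin{theorem}\label{the:size}
The Hopf $^*$-algebra $\cP_0$ is the algebra of polynomial functions on~$L_q$. Under conjugation by $T$, the algebras $\cN$ and $\C[N]$ have the same weight multiplicities. The multiplication map $\cN^*\otimes\cP_0\otimes\cN\to\cP$ is bijective.
\end{theorem}
\begin{proof}
The Hopf $^*$-algebra $\cO/I_1$ is spanned by coefficients of unitary corepresentations, so its irreducible $^*$-representations separate its elements. By \ref{K4}, all of them factor through $\mathrm C(L_q)$. Hence $I_1$ is the whole kernel of the restriction to~$L_q$.

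The algebra $\cN$ is the increasing union over $k$ of the spans of the $v^{-k}[b_w]$ with $w$ of length~$k$. The span of these $b_w$ is a copy of $V_{k\lambda}$, and $\cY_d\to\cP_d$ is injective by~\eqref{eq:py}. So the weight multiplicities of $\cN$ are the numbers $\lim_k\dim V_{k\lambda}(k\lambda-\beta)$. They do not depend on $q$, and by the Borel--Weil theorem they are those of $\C[N]$.

Let $\cP^\pm$ be the sum over $d\ge0$ of the images of $\cO[\pm d]$ in~$\cP_d$. These Hopf subalgebras generate $\cP$, and $\cP^-=(\cP^+)^*$. The $\Z$-grading of $\cO$ induces a grading of $\cP_d$ by integers $j$ with $|j|\le d$, and $\cP^\pm$ is the part $j=\pm d$. So the graded projections $\pi_\pm\colon\cP\to\cP^\pm$ and $\pi_0\colon\cP\to\cP_0$ are Hopf algebra maps.

For $u_{\xi\eta}\in\cO[d]$ with $d>0$, equation \eqref{eq:I} gives
\[
 (q^d-q^{-d})[u_{\xi\eta}]v=\sum_{1\le d_i\le d}[u_{\xi\eta_i}][b_i].
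\]
By induction on $d$, we get $\cP^+=\cP_0\cN$. In the same way \eqref{eq:II} gives $\cP^-=\cP_0\cN'$, where $\cN'$ is generated by the $v^{-1}[c_i]$. We have $\cN\cP_0\subset\cP^+=\cP_0\cN$, and $\cN\cN'=\cN'\cN$ by Lemma~\ref{lem:rel}. Therefore $\cP=\cP^-\cN$.

One checks on generators that $(\pi_-\otimes\pi_+)\Delta(y)=1\otimes y$ for $y\in\cN$. For $x\in\cP^-$ it follows that $(\pi_-\otimes\pi_+)\Delta(xy)=\sum x_{(1)}\otimes\pi_0(x_{(2)})y$. The map $f\otimes g\mapsto\sum f_{(1)}\otimes S(\pi_0(f_{(2)}))g$ sends this to $x\otimes y$. So $\cP^-\otimes\cN\to\cP$ is bijective. Hence so is $\cP_0\otimes\cN\to\cP^+$ and, taking adjoints, so is $\cN^*\otimes\cP_0\to\cP^-$.
\end{proof}

\begin{example}
Let $K=\mathrm{SU}(D+1)$ and $V_\lambda=\C^{D+1}$. The elements $u_{ij}=[u_{e_ie_j}]$ with $i,j\ge1$ generate the polynomial $^*$-algebra of $\mathrm U_q(D)$. The coordinates $n_j=[b_j]$ of the translation part satisfy
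\[
 vn_jv^*=qn_j,\qquad\Delta(n_j)=v\otimes n_j+\sum_{i=1}^Dn_i\otimes u_{ij}.
\]
For $D=1$ we have $u_{11}=v^*$, and this is \eqref{eq:E2comult}.
\end{example}

\section{Braided multiplicative unitaries by transmutation}\label{sec:trans}

In this section $(B,\Delta)$ is any unimodular locally compact quantum group with separable $B$ and with a Hopf $^*$-homomorphism $\pi\in\Mor(B,\mathrm C(T))$. We use the notation of Section~\ref{sec:lcqg}. An element $x$ has \emph{bidegree} $(\mu,\nu)\in\Gamma\times\Gamma$ if
\[
 (\pi\otimes\id)\Delta(x)=z^\mu\otimes x,\qquad(\id\otimes\pi)\Delta(x)=x\otimes z^\nu.
\]
Its \emph{degree} is then $\nu-\mu$. We assume that all degrees lie in $\Gamma_0$, and we fix a bicharacter $R$ on $\Gamma\times\Gamma_0$.

The left and right translations by $T$ preserve $\varphi$ and commute with the scaling group. So they induce commuting $\Gamma$-gradings $\gl,\gr$ of $\Hi$, which commute with~$Q$. Put $\gd=\gr-\gl$ and $\gm=\gl_2-\gr_1$. Coassociativity and the definition of $W$ give
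\begin{equation}\label{eq:cons}
 \gl_1W=W\gl_1,\qquad\gr_2W=W(\gr_1+\gr_2),\qquad\gm W=W\gl_2.
\end{equation}
Hence $W$ commutes with $\gd_1+\gd_2=\gr_2-\gl_1-\gm$, and $\Delta(B)$ commutes with~$\gm$. For operators $x$ on $\Hi$ and $Y$ on $\Hi\otimes\Hi$ of degree $\gamma$, with respect to $\gd$ and $\gd_1+\gd_2$, define
\[
 x^\natural=xR(\gl,\gamma),\qquad Y^\natural=R(\gm,\gd_2)\,Y\,R(\gm,\gd_2)^*R(\gl_1,\gamma).
\]
In each degree these maps are isometric and weakly continuous.

\begin{theorem}\label{the:trans}
The operator
\[
 \F=R(\gm,\gd_1)^*\,W\,R(\gl_2,\gd_1)
\]
is a manageable braided multiplicative unitary over $T_0$ with respect to~$R$. It generates $(B^\natural,\Delta^\natural)$, where $B^\natural$ is the closed span of the $x^\natural$ for homogeneous $x\in B$, and $\Delta^\natural(x^\natural)=\Delta(x)^\natural$.
\end{theorem}
\begin{proof}
Like $W$, the unitary $\F$ commutes with $\gd_1+\gd_2$ and with $Q\otimes Q$. Let $x$ and $y$ have bidegrees $(\mu,\nu)$ and $(\nu,\nu')$, and degrees $\gamma_1$ and~$\gamma_2$. Then $x\otimes y$ commutes with $\gm$. Since $\gm+\gl_1=\gl_2-\gd_1$, we get
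\begin{equation}\label{eq:nat1}
 (x\otimes y)^\natural=(x\otimes y)R(\gl_1,\gamma_1)R(\gl_2-\gd_1,\gamma_2)=j_1(x^\natural)j_2(y^\natural).
\end{equation}
Next let $x$ have degree $\gamma$. Conjugation by $R(\gl_2,\gd_1)$ sends $x^\natural\otimes1$ to $(x\otimes1)R(\gl_1+\gl_2,\gamma)$. By \eqref{eq:cons}, conjugation by $W$ sends this to $\Delta(x)R(\gl_1+\gm,\gamma)$. Finally, $R(\gm,\gd_1)^*=R(\gm,\gd_2)R(\gm,\gd_1+\gd_2)^*$, and conjugation by the last factor multiplies $\Delta(x)$ by $R(\gm,\gamma)^*$. Thus
\begin{equation}\label{eq:nat2}
 \F(x^\natural\otimes1)\F^*=\Delta(x)^\natural.
\end{equation}

For a bihomogeneous vector $\xi$ let $l_\xi,r_\xi,g_\xi$ be the values of $\gl,\gr,\gd$ on it. Choose an orthonormal basis of such vectors, and let $W^{\xi\eta}$ and $\F^{\xi\eta}$ be the slices of the first leg by $\langle\xi\mid\cdot\mid\eta\rangle$. By \eqref{eq:cons}, $W^{\xi\eta}$ has bidegree $(r_\xi,r_\eta)$, it vanishes unless $l_\xi=l_\eta$, and
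\[
 \F^{\xi\eta}=W^{\xi\eta}R(\gl,g_\eta-g_\xi)=(W^{\xi\eta})^\natural.
\]
So the closed span of the slices of $\F$ is $B^\natural$. Apply \eqref{eq:nat1} and \eqref{eq:nat2} to the weakly convergent sum $\Delta(W^{\xi\eta})=\sum_\theta W^{\xi\theta}\otimes W^{\theta\eta}$. We obtain
\[
 \F(\F^{\xi\eta}\otimes1)\F^*=\sum_\theta j_1(\F^{\xi\theta})j_2(\F^{\theta\eta}).
\]
These are the slices of the braided pentagon equation~\eqref{eq:pent}.

It remains to prove manageability. For bihomogeneous vectors,
\[
 \langle\xi\otimes\eta\mid Z^*\F\mid\xi'\otimes\eta'\rangle
 =R(g_\xi,g_\eta)R(l_{\eta'},g_{\xi'}-g_\xi)\,\langle\xi\otimes\eta\mid W\mid\xi'\otimes\eta'\rangle.
\]
If this is nonzero, then $g_\eta=g_{\xi'}+g_{\eta'}-g_\xi$ and $l_{\eta'}=l_\eta-l_{\xi'}-g_\xi$ by~\eqref{eq:cons}. Substitute these into $R(g_\xi,g_\eta)$ and $R(l_{\eta'},g_{\xi'})$. The two factors $R(g_\xi,g_{\xi'})^{\pm1}$ cancel, and the phase becomes
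\[
 R(l_\eta-l_{\xi'},g_{\xi'})\cdot\Bigl(R(g_\xi,g_{\eta'}-g_\xi)\,\overline{R(l_{\eta'},g_\xi)}\Bigr).
\]
The first factor depends only on $(\xi',\eta)$ and the second only on $(\xi,\eta')$. They therefore define diagonal unitaries $U_1,U_2$ on $\overline\Hi\otimes\Hi$. As $Q$ commutes with the gradings, \eqref{eq:manag} holds for the pair $Z^*\F$ and $U_1\widetilde WU_2$, first on bihomogeneous vectors and then by continuity. Theorem~\ref{the:Roy} and \eqref{eq:nat2} finish the proof.
\end{proof}

Let $\av$, $\av_1$ and $\av_2$ be the averaging projections onto degree zero for $\gd$, $\gd_1$ and~$\gd_2$. The algebras $B$ and $B^\natural$ agree in degree zero. So $\varphi^\natural=\varphi\circ\av$ is a faithful, densely defined weight on~$B^\natural$. Using the operator valued weights $\id\otimes\varphi$ and $\varphi\otimes\id$, we define the braided slice maps by
\[
 (\id\boxtimes\varphi^\natural)(Y)=(\id\otimes\varphi)(\av_2Y),\qquad
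 (\varphi^\natural\boxtimes\id)(Y)=(\varphi\otimes\id)(Z^*\av_1(Y)Z).
\]
For integrable $x,y\in B^\natural$ they send $j_1(x)j_2(y)$ to $x\varphi^\natural(y)$ and $\varphi^\natural(x)y$.

\begin{proposition}\label{prop:brHaar}
The elements $x^\natural$, with $x\in B$ homogeneous and $\varphi$-integrable, span a dense subspace of $B^\natural$. Every $y$ in this subspace satisfies
\[
 (\id\boxtimes\varphi^\natural)\Delta^\natural(y)=\varphi^\natural(y)1=(\varphi^\natural\boxtimes\id)\Delta^\natural(y).
\]
\end{proposition}
\begin{proof}
The weight $\varphi$ is $T_0$-invariant, so homogeneous components of integrable elements are integrable. This gives density. If $x$ has degree $\gamma$, then
\begin{align*}
 \av_2(\Delta(x)^\natural)&=\av_2(\Delta(x))R(\gl_1,\gamma),\\
 Z^*\av_1(\Delta(x)^\natural)Z&=\av_1(\Delta(x))R(\gl_2,\gamma).
\end{align*}
By the invariance of $\varphi$, both slices equal $\varphi(x)R(\gl,\gamma)$. This is $\varphi^\natural(x^\natural)1$, because $\varphi(x)=0$ unless $\gamma=0$.
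\end{proof}

\section{Braided $E_q$ groups and the contraction procedure}\label{sec:main}

Theorem~\ref{the:real} defines $E_\mu$ for $0<\mu<1$. Let $E_1$ be the classical group $E$, which is unimodular because $L$ is compact and $N$ is nilpotent. For $\mu>1$ let $E_\mu$ be $E_{1/\mu}$ with the opposite comultiplication, and with the embedding of $T$ composed with the inversion. All these quantum groups satisfy the assumptions of Section~\ref{sec:trans}. For $\mu\ne1$ this follows from Remark~\ref{rem:sub}, since all degrees in $A$ lie in~$\Gamma_0$. For $\mu=1$ it holds because $Z(K)$ is central in~$E$.

Now let $q\in\C\setminus\{0\}$ and put
\[
 R(\nu,\gamma)=(q/|q|)^{(\nu,\gamma)}\qquad(\nu\in\Gamma,\ \gamma\in\Gamma_0).
\]
We define $E_q=(B_q,\Delta_{E_q})$ by applying Theorem~\ref{the:trans} to $E_{|q|}$. For $0<|q|<1$ we define the braided compact quantum group $K_q=(A_q,\Delta_{K_q})$ by applying it to $K_{|q|}$, compare~\cite{HN}. We extend the notation \eqref{eq:E2} by putting $X_q=\C$ for $|q|=1$.

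\begin{theorem}\label{the:main}
For all $K$ and $\lambda$ and every $q\in\C\setminus\{0\}$, the pair $E_q$ is a braided $\Cst$-quantum group over $T_0$ with respect to $R$, generated by a manageable braided multiplicative unitary. The algebra $B_q$ is not unital, and it has a faithful weight that is left and right invariant in the sense of Proposition~\textup{\ref{prop:brHaar}}. Moreover:
\begin{enumerate}
\item For $q>0$, $E_q$ is a unimodular locally compact quantum group, and $E_1=L\ltimes N$.
\item For $0<|q|<1$ we have $A_q\cong pB_qp$. With $\tau=\Ad v$, every $x\in B_q$ satisfies
\[
 \Delta_{E_q}(x)=\lim_{k\to\infty}(\tau^k\boxtimes_R\tau^k)\Delta_{K_q}\bigl(p\,\tau^{-k}(x)\,p\bigr)\qquad\text{in norm.}
\]
\item Let $K=\mathrm{SU}(2)$ and let $\lambda$ be the fundamental weight. For every $q\ne0$, the algebra $B_q$ is the crossed product $\mathrm C_0(X_q)\rtimes\Z$ generated by a unitary $v$ and a normal operator $n$ with $vnv^*=qn$ and $\mathrm{Sp}(n)=X_q$. The comultiplication is given by~\eqref{eq:E2comult}. For $0<|q|<1$ this is the braided $\mathrm E_q(2)$ group of~\cite{RR}.
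\end{enumerate}
\end{theorem}
\begin{proof}
A unit of $B_q$ would have degree zero and would be a unit of $B_{|q|}$. The other general assertions and (1) follow from Theorems \ref{the:real} and~\ref{the:trans} and Proposition~\ref{prop:brHaar}.

(2) We use the notation of Section~\ref{sec:real} for the parameter~$|q|$. The projection $p$ has bidegree $(0,0)$, and the closure of $\Lambda(A)$ is the GNS space of~$h$. Restriction to this subspace is a $T_0$-equivariant surjection $pB_qp\to A_q$. It is injective in degree zero, hence injective. Twisted tensor products do not depend on the faithful covariant representations used to build them~\cite{MRW14}. So, by \eqref{eq:nat1}, the formula $\Delta_{K_q}(x^\natural)=\Delta_A(x)^\natural$ also holds on $\Hi\otimes\Hi$, first for homogeneous $x\in\cO$ and then for homogeneous $x\in A$.

The unitary $v$ has bidegree $(\lambda,\lambda)$. Hence $j_1(v)j_2(v)=\mathbf v$ commutes with $\gm$ and $\gd_2$, and in degree $\gamma$ we have
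\[
 vx^\natural v^*=\overline{R(\lambda,\gamma)}\,(vxv^*)^\natural,\qquad
 \mathbf vY^\natural\mathbf v^*=\overline{R(\lambda,\gamma)}\,(\mathbf vY\mathbf v^*)^\natural.
\]
Evaluate the $k$th term of the limit in (2) at $x^\natural$, for homogeneous $x\in B_{|q|}$. The scalars cancel, and the result is $\Delta_k(x)^\natural$. By Proposition~\ref{prop:comult} this converges in norm to $\Delta_B(x)^\natural=\Delta_{E_q}(x^\natural)$. All the maps involved are contractions, so (2) follows.

(3) Let $0<\mu<1$. In the faithful representation of $\mathrm C(\mathrm{SU}_\mu(2))$ on the space with basis $e_{i,j}$, where $i\ge0$ and $j\in\Z$, we have $ae_{i,j}=(1-\mu^{2i})^{1/2}e_{i-1,j}$. Thus $te_{i,j}=\prod_{k>i}(1-\mu^{2k})e_{i,j}$, and $s$ is the backward shift. So $B$ and $\Delta_k$ are the objects of Woronowicz's contraction theorem \cite{W92}, see also \cite[Section 6]{RR}. That theorem says that $B=\mathrm C_0(X_\mu)\rtimes\Z$, with generators $v$ and $n_0$ satisfying
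\[
 vn_0v^*=\mu n_0,\qquad\Delta_B(v)=v\otimes v,\qquad\Delta_B(n_0)=v\otimes n_0\dotplus n_0\otimes v^*.
\]
The same description is valid for $\mu=1$, and for $\mu>1$ after replacing $v$ by~$v^*$. In all cases $v$ has bidegree $(\lambda,\lambda)$ and $n_0$ has bidegree $(\lambda,-\lambda)$.

Take $\mu=|q|$ and identify $\Gamma_0$ with $\Z$ by $-2\lambda\mapsto1$. Since $(\lambda,\lambda)=\frac12$, the bicharacter becomes $(k,l)\mapsto(q/\bar q)^{kl}$, as in~\cite{RR}. Put $n=n_0^\natural=n_0R(\gl,-2\lambda)$. The operator $|n_0|$ commutes with $\gl$, so $n$ is normal with $|n|=|n_0|$. Its spectrum is rotation invariant because $n$ has degree one, and hence equals~$X_q$. Also $vnv^*=\mu R(\lambda,2\lambda)n=qn$.

If $f\in\mathrm C_0(X_q)$ is homogeneous under rotations, then $(v^kf(n_0))^\natural$ is a nonzero multiple of $v^kf(n)$. So there is a $T\times T$-equivariant surjection from the crossed product for the parameter $q$ onto~$B_q$. It is injective on the fixed point algebra, which consists of the radial functions, and is therefore an isomorphism. Finally, the proofs of \eqref{eq:nat1} and \eqref{eq:nat2} only involve multiplication by unitaries, so they apply to closed bihomogeneous operators. Applied to $v$ and $n_0$, they give~\eqref{eq:E2comult}.
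\end{proof}

\begin{remark}
As in \cite[Section 5.3]{RR}, Theorems 3.7 and 3.8 of~\cite{MRW17} turn the braided multiplicative unitary of $E_q$ into an ordinary manageable multiplicative unitary. So every $E_q$ has a bosonisation, which is a $\Cst$-quantum group.
\end{remark}

\begin{remark}
Some questions remain open in higher rank. We have not shown that the coordinates in $\cP$ are affiliated with $B$ in the sense of~\cite{W91b}; they generate $B$ in the sense of Theorem~\ref{the:poly}(3). We have no product formula for $\F$ in terms of quantum exponential functions. We also expect, but have not proved, that $E_q$ depends on $\lambda$ only through~$L$.
\end{remark}

\end{document}
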